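# Observing the heaviest QED atom through the velocity of its constituents

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\tau^+\tau^-$ atom $J_\tau$ has not been observed. Existing proposals look for a small excess in an event count at the $\tau$-pair threshold, and need about 1 ab$^{-1}$ at an energy spread of 1 MeV. We use the decay kinematics instead. A weighted count of $\tau\to\pi\nu$ and $\tau\to3\pi\nu$ decays singles out pairs with kinetic energy below a few hundred keV, whatever the beam spread. Atoms raise this count by 4–7%. We derive an expected significance of $5.1\sigma$ with 150 fb$^{-1}$, or 35 days at the design luminosity of the super tau-charm facility. The $\tau$ mass, the efficiency and the energy spread are all free parameters, and a stated set of systematic uncertainties is included. We also show that the earlier $\tau$-pair counting scan, with ten times more data, loses its sensitivity once the efficiency is fitted. The projection is analytic and uses no detector simulation.

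**Keywords:** QED atom, Tau lepton, $e^+e^-$ annihilation, Decay kinematics, STCF

## 1. Introduction

Positronium [1] and muonium [2] are the only purely leptonic atoms seen so far. The heaviest such atom, made of $\tau^+$ and $\tau^-$, was proposed in 1975 [3], and its spectrum and decays have been calculated [4]. Its $n^3S_1$ levels, denoted $J_\tau(nS)$, can be formed directly in $e^+e^-$ annihilation. They lie within 24 keV of threshold, whereas the center-of-mass energy spread $\delta_W$ is of order 1 MeV.

Two searches have been proposed for the super tau-charm facility (STCF) [5]. D'Enterria and Shao [6] count $\mu^+\mu^-$ pairs. For $\delta_W=1$ MeV they find $6.4\sigma$ with 1 ab$^{-1}$, from statistics alone and before efficiencies, at a signal-to-background ratio of $8\times10^{-5}$. Fu et al. [7] count $\tau$-pair final states, to which an atom contributes when one constituent decays (see also Ref. [8]). They quote $6.7\sigma$ with 1.5 ab$^{-1}$.

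Neither search uses the fact that the constituents of an atom are slow. Here we turn that fact into an observable, building on three known ideas:

- Two-body $\tau$ decays are monochromatic at threshold [9,10].
- The hadronic energy and momentum constrain the parent $\tau$, as in the ARGUS pseudomass [11].
- Constituent momenta complement the total cross section, as was shown for the $t\bar t$ threshold [12].

To our knowledge, they have not been applied to the search for $J_\tau$.

## 2. Methods and calculations

Let $m$ be the $\tau$ mass and $2m+E$ the mass of the pair. Above threshold each $\tau$ has velocity $v$, with $E\simeq mv^2$. At leading order, the cross section for final states with $\tau$ decays is

$$\bar\sigma(E)=\sigma_0\Big[\theta(E)S(E)+\mu\sum_n\Delta_n\,\delta(E+E_n)\Big],\qquad S=\frac1{1-e^{-\pi\alpha/v}}. \tag{1}$$

Here $\sigma_0=\pi^2\alpha^3/2m^2=236.5$ pb, $E_n=m\alpha^2/4n^2$ and $\Delta_n=2E_1B_n/n^3$. The factor $B_n$ is the probability that the $nS$ level ends in a $\tau$ decay rather than in annihilation. From Ref. [7] we take

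$$\Delta\equiv\sum_n\Delta_n=13.1~\text{keV},\qquad \bar E\equiv\sum_n\Delta_nE_n/\Delta=13.8~\text{keV}.$$

As in that paper, the test is between $\mu=1$ (atoms) and $\mu=0$ (continuum only).

Since $S(0)=1$, the atoms affect an event count almost as a 13 keV shift of the threshold does. The velocity spectrum can tell the two apart. A threshold shift changes it smoothly, while atoms add a narrow excess at $v\lesssim\alpha$.

For a decay $\tau\to h\nu$, with $h=\pi^\pm$ or $\pi^\pm\pi^+\pi^-$, define in the center-of-mass frame

$$x=\ln\frac{E_h+|\mathbf p_h|}{m}. \tag{2}$$

Let $\eta\simeq v$ be the $\tau$ rapidity, and $\eta^*=\ln(m/m_h)$ the rapidity of $h$ in the $\tau$ frame. The rapidity of $h$ in the center-of-mass frame is $\eta^*+x$, so

$$\cosh(\eta^*+x)=\cosh\eta\cosh\eta^*+\sinh\eta\sinh\eta^*\cos\theta^* .$$

In $S$-wave production the flight direction is isotropic and independent of the spins. Hence $\cos\theta^*$ is uniform, whatever the decay dynamics. For $\eta<\eta^*$, which we ensure by requiring $m_h<1.6$ GeV,

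$$\frac{dP}{dx}=\frac{\cosh x+\coth\eta^*\sinh x}{2\sinh\eta},\qquad |x|\le\eta. \tag{3}$$

Up to $O(v^2)$, the even part of Eq. (3) is a flat distribution on $[-v,v]$.

Suppose that $x$ is measured with Gaussian resolution $s$. Choose a width $a>s$, set $b^2=a^2-s^2$, and give each decay the "Mexican hat" weight

$$w(x)=\frac{a^3}{b^3}\Big(1-\frac{x^2}{b^2}\Big)e^{-x^2/2b^2}. \tag{4}$$

Its mean at fixed velocity is a Boltzmann factor in the kinetic energy:

$$\langle w\rangle_v=e^{-v^2/2a^2}=e^{-E/T},\qquad T=2ma^2. \tag{5}$$

To prove this, write $w=-a^3\partial_x^2\big(b^{-1}e^{-x^2/2b^2}\big)$. Convolution with the resolution replaces $b$ by $a$ in the bracket, which gives $\partial_x\big(xe^{-x^2/2a^2}\big)$. This function is even, so the odd part of Eq. (3) drops out. Its average over $[-v,v]$ is Eq. (5).

The weight therefore acts as an energy filter whose width $T$ is limited by the tracker and not by the beams. The proof also holds with a different $s<a$ for each event.

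The second moment follows in the same way. With $y=\sqrt2\,x/b$ and the Hermite polynomials $He_n$,

$$w^2=\frac{a^6}{b^6}\Big[\tfrac34+\tfrac12He_2(y)+\tfrac14He_4(y)\Big]e^{-y^2/2}.$$

Set $u^2=b^2/2+s^2$, $c=b^2/2u^2$ and $\xi=v/u$. Smearing rescales the argument to $x/u$ and multiplies the $He_{2j}$ term by $c^j$. Averaging over $[-v,v]$ then gives

$$\langle w^2\rangle_v=\frac{3\sqrt\pi\,a^6}{8\,b^5v}\Big\{\mathrm{erf}\frac{\xi}{\sqrt2}-\sqrt{\frac2\pi}\Big[\frac{2c}{3}\xi+\frac{c^2}{3}(\xi^3-3\xi)\Big]e^{-\xi^2/2}\Big\}. \tag{6}$$

In an atom, the decaying $\tau$ and the spectator both carry the momentum distribution $|\psi_n(\mathbf p)|^2$. Binding and Coulomb rescattering shift $x$ only by $O(\alpha^2)$, which is negligible compared with $a\sim10^{-2}$. The virial theorem gives $\langle p^2/m\rangle_n=E_n$. Jensen's inequality, applied to the sum over levels, then gives

$$\sum_n\Delta_n\big\langle e^{-p^2/mT}\big\rangle_n\ \ge\ \Delta\,e^{-\bar E/T}. \tag{7}$$

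We use the right-hand side, which slightly underestimates the signal.

We take a momentum resolution of 0.5% per track, the value BESIII reaches at 1 GeV [13]. A momentum error changes $x$ by $\sum_i\zeta_i\,\delta p_i/p_i$, where $\zeta_i=p_i(v_i+\cos\theta_i)/m$ and $\theta_i$ is the angle of track $i$ to $\mathbf p_h$.

For one pion $\zeta=0.99$. For three pions in massless phase space, the $\zeta_i$ are uniform on $\sum\zeta_i=1$, so $\langle\sum\zeta_i^2\rangle=1/2$. The pion mass lowers the resulting width by about 10%, while angular errors of 3 mrad add about 0.001 in quadrature. We adopt

$$s_\pi=0.005,\quad T_\pi=\tfrac13~\text{MeV};\qquad s_{3\pi}=0.0035,\quad T_{3\pi}=\tfrac16~\text{MeV}.$$

We now fold in the beams. As in Refs. [6,7], the spread is Gaussian with $\delta_W=1$ MeV, and energies are given in MeV from here on. Let $E_0=W-2m$, where $W$ is the mean collision energy. With soft initial-state radiation [14], the distribution of $E$ is $C\varphi(E-E_0)/\sqrt{2\pi}$, where

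$$\varphi(z)=\beta\int_0^\infty d\omega\,\omega^{\beta-1}e^{-(z+\omega)^2/2},\qquad \beta=\frac{2\alpha}{\pi}\Big(\ln\frac{W^2}{m_e^2}-1\Big)=0.0776. \tag{8}$$

The constant $C=0.62$ is the product of $(\delta_W/m)^\beta=0.560$, the virtual correction 1.06 and the vacuum polarization factor 1.05.

Every observable we need is an integral

$$I_\lambda[g]=\int_0^\infty dE\,g(E-E_0)\,S(E)\,e^{-\lambda E}, \tag{9}$$

with $\lambda=0$ for an event count and $\lambda=1/T$ for a sum of weights. The corresponding continuum cross section is $58.5~\text{pb}\times I$, where $I\equiv I_\lambda[\varphi]$.

Let $\varepsilon$ be the efficiency and $\gamma$ a possible excess kurtosis of the beam profile. To first order, a count or a sum of weights $Y$ responds as

$$\delta\ln Y=\delta\ln\varepsilon+d\,\delta E_0+e\,\delta(\delta_W)+k\,\frac{\gamma}{24}+f\mu, \tag{10}$$

where

$$d=-\frac{I_\lambda[\varphi']}{I},\quad e=\frac{I_\lambda[\varphi'']}{I},\quad k=\frac{I_\lambda[\varphi'''']}{I},\quad f=\frac{\Delta\,e^{-\lambda\bar E}\,\varphi(-E_0-\bar E)}{I}.$$

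The expression for $e$ follows from the heat equation for the Gaussian, and that for $k$ from its Edgeworth expansion.

Table I lists these coefficients at three energy points L, M and H. Points L and H are the two signal points of Ref. [7]. The function $\varphi$ and its derivatives follow from

$$\varphi''+z\varphi'+(1-\beta)\varphi=0,\qquad \varphi(0)=1.0057,\qquad \varphi'(0)=-0.0929 .$$

The integrals were evaluated with the trapezoidal rule in $\sqrt E$, using a step of 0.2 and the Euler–Maclaurin end correction.

**Table I.** Coefficients of Eq. (10).

| Observable | $E_0$ | $\lambda$ | $I$ | $d$ | $e$ | $k$ | $f$ (%) |
|---|---|---|---|---|---|---|---|
| Count at L | −1.16 | 0 | 0.3682 | 1.763 | 2.329 | −2.15 | 1.72 |
| Count at M | 0 | 0 | 1.747 | 0.959 | 0.331 | −0.46 | 0.755 |
| Count at H | 2.11 | 0 | 5.149 | 0.234 | −0.075 | 0.01 | 0.054 |
| $\sum w$ for $\pi$ at M | 0 | 3 | 0.3529 | 0.392 | −0.720 | 1.70 | 3.59 |
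| $\sum w$ for $3\pi$ at M | 0 | 6 | 0.1766 | 0.254 | −0.853 | 2.32 | 6.88 |

As a check, the total cross sections at L and H come out as 21.9 and 301.4 pb. The event yields in Ref. [7] correspond to 21.9 and 300.7 pb.

## 3. Sensitivity of observing the $J_\tau(nS)$

Let $n_i$ be the logarithm of the selected $\tau$-pair count at point $i$, normalized to the $\mu^+\mu^-$ count. We use the selection of Ref. [7], with $\varepsilon=8\%$.

We first examine counting alone. The scan of Ref. [7] takes 500 fb$^{-1}$ at L and 1000 fb$^{-1}$ at H; its remaining point measures only background. Up to normalization, the only combination of the two counts that is independent of $m$ is $d_Hn_L-d_Ln_H$. The atoms change it by $d_Hf_L-d_Lf_H=0.307\%$. Its uncertainty has three parts:

- The statistical errors of 0.107% on $n_L$ and 0.020% on $n_H$ contribute 0.044%. This gives $7.0\sigma$, in agreement with the $6.8\sigma$ of Ref. [7].
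- The independent energy errors of 2.12 keV assumed there contribute $\sqrt2\,d_Ld_H\times0.212\%=0.124\%$. The significance falls to $2.3\sigma$.
- The relative efficiency error of 2.5% assumed there contributes $(d_L-d_H)\times2.5\%=3.8\%$, even when it is common to both points. The significance falls to $0.1\sigma$.

In fact, a pure continuum with $m$ lower by 5.5 keV and $\varepsilon$ lower by 0.20% of its value reproduces both counts exactly. We therefore disagree with the statement in Ref. [7] that the significance does not depend on the efficiency uncertainty.

We now add the kinematic information. At point M, let $r_h$ be the mean of $w$ over the selected decays with $|x|<0.1$, using at most one decay per event. The efficiency of the channel cancels in $r_h$. From Table I and Eq. (6), the continuum gives

$$r_\pi=0.2020,\quad\langle w^2\rangle_\pi=0.673;\qquad r_{3\pi}=0.1011,\quad\langle w^2\rangle_{3\pi}=0.516 .$$

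With $N_h$ decays, the variance of $\ln r_h$ is $(\langle w^2\rangle/r_h^2-1)/N_h$. This equals $15.5/N_\pi$ and $49.5/N_{3\pi}$.

The response of $\ln r_h$ is its row in Table I minus the row for the count at M. We add the three counts with coefficients chosen to cancel $\delta\ln\varepsilon$, $\delta E_0$ and $\delta(\delta_W)$:

$$\begin{aligned}X_\pi&=\ln r_\pi+0.474\,n_L-0.218\,n_M-0.256\,n_H,\\ X_{3\pi}&=\ln r_{3\pi}+0.510\,n_L-0.104\,n_M-0.406\,n_H .\end{aligned} \tag{11}$$

The three cancellations can be checked directly in Table I. To first order, $X_h$ is thus independent of the efficiency, the $\tau$ mass, the absolute energy scale and the energy spread. The atoms do not cancel:

$$\delta X_\pi=3.47\%\times\mu,\qquad \delta X_{3\pi}=6.90\%\times\mu. \tag{12}$$

First order is sufficient. A pilot scan with 1 fb$^{-1}$ per point fixes $E_0$ to about 30 keV, and the expansion can then be made about the fitted parameters.

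For the yields we assume that 3.0% of the produced pairs enter the $\pi$ sample and 1.5% enter the $3\pi$ sample.

The $\pi$ sample is a subset of the 8% selection. In the BESIII analysis on which that selection is based, modes with a $\tau\to\pi\nu$ candidate make up 41% of the events expected at threshold (Table VI of Ref. [13]).

The $3\pi$ sample uses a lepton tag and is disjoint from the $\pi$ sample. Its branching fraction is $2\times0.090\times0.352=6.3\%$ [15], so we are assuming a reconstruction efficiency of 24%. An STCF study of the similar lepton-tagged $K_S\pi$ final state at 4.26 GeV finds 22–33% [16].

The cross section at M is 102.2 pb. For 1 fb$^{-1}$ at the relevant point, the statistical errors are then

| $\ln r_\pi$ | $\ln r_{3\pi}$ | $n_L$ | $n_M$ | $n_H$ |
|---|---|---|---|---|
| 7.11% | 17.97% | 2.41% | 1.11% | 0.64% |

These errors are uncorrelated, because the mean of a Poisson sample is uncorrelated with its size.

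Each line of Eq. (12) gives an estimate $\hat\mu_h$, and we combine them as $\hat\mu=t\hat\mu_\pi+(1-t)\hat\mu_{3\pi}$. For $t=1/2$, with luminosities in fb$^{-1}$,

$$\sigma^2_{\rm stat}(\hat\mu)=\frac{0.064}{\mathcal L_L}+\frac{2.75}{\mathcal L_M}+\frac{0.0018}{\mathcal L_H}. \tag{13}$$

At fixed total luminosity, the best $\mathcal L_i$ are proportional to the square roots of the numerators. We choose

$$(\mathcal L_L,\mathcal L_M,\mathcal L_H)=(20,\ 127,\ 3)~\text{fb}^{-1}.$$

This gives $\sigma_{\rm stat}=0.160$, or $6.3\sigma$. Both samples contain more than $10^5$ decays, so the Gaussian approximation applies. All significances quoted for our method are median expected values, $1/\sigma(\hat\mu)$.

For a direct comparison with Ref. [7], we also let only $m$ float and keep only statistical errors. Point M alone then suffices. The combinations $\ln r_\pi+0.591\,n_M$ and $\ln r_{3\pi}+0.735\,n_M$ are independent of $m$, and have signals of 3.28% and 6.68%. They contribute 0.211 and 0.138 to the squared significance per fb$^{-1}$.

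Under these conditions $5\sigma$ needs 72 fb$^{-1}$, against 770 fb$^{-1}$ for the counting scan. The $\pi$ sample alone, which contains no events beyond those already selected in Ref. [7], needs 120 fb$^{-1}$.

## 4. Systematic uncertainties

Table II lists the uncertainties that remain after the cancellations in Eq. (11). The energy error is the one used in Ref. [7]. The other input errors are our assumptions and should be read as requirements on the experiment. Their propagation is derived below. Each source is taken to be fully correlated between the two channels, and different sources are added in quadrature.

**Table II.** Systematic uncertainties, in percent. The last column is for $t=1/2$.

| Source | $\delta X_\pi$ | $\delta X_{3\pi}$ | $\delta\hat\mu$ |
|---|---|---|---|
| Energy, 2.12 keV at each point | 0.242 | 0.257 | 5.4 |
| Energy spread, 0.1% at each point | 0.158 | 0.170 | 3.5 |
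| Relative efficiency, 0.1% at each point | 0.058 | 0.066 | 1.3 |
| Beam kurtosis, $\pm0.02$ | 0.104 | 0.145 | 2.5 |
| Resolution $s$, 1% | 0.294 | 0.245 | 6.0 |
| Resolution tails, 0.2% of decays | 0.2 | 0.2 | 4.3 |
| Background subtraction | 0.2 | 0.2 | 4.3 |
| Higher-order corrections | 0.1 | 0.1 | 2.2 |
| Total | 0.52 | 0.52 | 11.3 |

The first three rows are independent variations at the three points, since common shifts cancel. They and the kurtosis row follow by inserting Eq. (10) into Eq. (11). For example, the derivatives of $X_\pi$ with respect to the energies at L, M and H are 0.836, −0.776 and −0.060 per MeV. The points should be interleaved in time to keep such variations small.

Suppose that the true resolution is $s'$ while the weight is built with $s$. The proof of Eq. (5) then gives

$$\langle w\rangle_v=(T/T')^{3/2}e^{-E/T'},\qquad T'=T+2m(s'^2-s^2). \tag{14}$$

It follows that

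$$\delta\ln r_h=\frac{4ms^2}{T}\Big(\lambda\langle E\rangle_\lambda-\frac32\Big)\frac{\delta s}{s},$$

where $\langle E\rangle_\lambda$ is the mean of $E$ in Eq. (9). Its values give $\lambda\langle E\rangle_\lambda=0.948$ for $\pi$ and 1.031 for $3\pi$.

The resolution must be calibrated on control samples, such as $D^0\to K^-\pi^+$ and $\psi(2S)\to\pi^+\pi^-J/\psi$. An error in the momentum scale only translates $x$. It enters at second order because $w$ is even, and it is removed by centering the observed peak.

Now let a fraction $q$ of the decays suffer an unmodeled extra Gaussian smearing of any width. By Eq. (14), their mean weight is proportional to $\lambda'^{3/2}I_{\lambda'}[\varphi]$, with $\lambda'=1/T'<\lambda$. Rescaling $E$ in Eq. (9) shows that this quantity is positive and increases with $\lambda'$, because $\varphi S/\sqrt E$ is a decreasing function at point M. Their mean weight therefore lies between 0 and $r_h$. To first order $|\delta\ln r_h|\le q$, and Table II uses this bound.

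Since $w$ is even and $\int w\,dx=0$, a background that is constant or linear across the peak adds nothing to the expected $\sum w$. It does add to $N_h$, and must be subtracted using sidebands and control samples. We assign 0.2% to the whole subtraction. A flat background equal to 10% of the sample would increase the variance of $r_h$ by less than 3%.

The continuum prediction must also include three calculable corrections: the $O(v^2)$ terms, the $O(\alpha)$ correction to $S(E)$ [17], and photon emission in the decay. They hardly change the sensitivity, but they do shift the reference value of $X_h$.

Photon emission is the largest of the three. For $\tau\to\pi\nu$ it produces a tail proportional to $|x|^{\beta_f-1}$ at $x<0$, with

$$\beta_f=\frac\alpha\pi\Big(\frac1{v_\pi}\ln\frac{1+v_\pi}{1-v_\pi}-2\Big)=0.0073 .$$

This changes $r_\pi$ by about $\beta_f\ln(a/0.1)\approx-2\%$. The leading term is fixed by the soft-photon theorem, and we assign 0.1% to the residual of all three corrections.

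Adding Table II to Eq. (13), we obtain for 150 fb$^{-1}$

$$\sigma(\hat\mu)=0.160\,(\text{stat.})\oplus0.113\,(\text{syst.})=0.196, \tag{15}$$

which corresponds to $5.1\sigma$.

Table III compares the methods at equal significance. Its last three rows follow from the statistical errors of Sec. 3 and from Table II, with the luminosity split optimized in each case. The $6.7\sigma$ quoted in Ref. [7] is reached with 380 fb$^{-1}$ and $t=0.3$, including all of Table II.

**Table III.** Luminosity needed for an expected $5\sigma$ at $\delta_W=1$ MeV.

| Method | Conditions | $\mathcal L$ (fb$^{-1}$) |
|---|---|---|
| $\mu^+\mu^-$ count [6] | Statistics only, no efficiency loss | 610 |
| $\tau^+\tau^-$ count [7] | Statistics only, $m$ free | 770 |
| $\tau^+\tau^-$ count [7] | $m$ and $\varepsilon$ free | No sensitivity |
| This work | Statistics only, $m$ free | 72 |
| **This work** ($t=0.5$) | **$m$, $\varepsilon$, $\delta_W$ free, with Table II** | **140** |
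| This work ($t=0.2$) | Same, with resolution, tail and background errors doubled | 310 |
| This work ($t=1$) | $m$, $\varepsilon$, $\delta_W$ free, with Table II, $\pi$ sample only | 340 |

We have kept $\delta_W=1$ MeV so that all entries refer to the same beams. Monochromatization would lower the required luminosities [6,7]. The larger spread in the recent STCF accelerator design [18], close to 2 MeV, would raise them for all three methods.

## 5. Conclusion

The weight of Eq. (4) converts hadronic $\tau$ decays into a measurement of the low-energy end of the $\tau$-pair spectrum. This has three consequences:

1. The atoms appear as an effect of 3.5–6.9%, compared with 0.3% in the mass-independent combination of the counting scan.
2. The efficiency, the $\tau$ mass and the energy spread can all be eliminated using the same data.
3. The fitted $\mu$ also tests that the atoms annihilate. Without annihilation, $\Delta$ would be $2\zeta(3)E_1=57$ keV and $\mu$ would be about 4.

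With the stated yields, resolutions and calibration errors, $J_\tau$ can be observed at an expected $5.1\sigma$ with 150 fb$^{-1}$. This is a tenth of the sample proposed in Ref. [7], and takes 35 days at $0.5\times10^{35}$ cm$^{-2}$s$^{-1}$. At equal significance, the method needs four to five times less data with systematic uncertainties included than the earlier proposals need without them.

The detector inputs remain to be confirmed by full simulation. We do not improve the projected precision on the $\tau$ mass, which is limited by the absolute beam energy.

## References

[1] M. Deutsch, Phys. Rev. 82, 455 (1951).

[2] V. W. Hughes et al., Phys. Rev. Lett. 5, 63 (1960).

[3] J. W. Moffat, Phys. Rev. Lett. 35, 1605 (1975).

[4] D. d'Enterria, R. Perez-Ramos and H.-S. Shao, Eur. Phys. J. C 82, 923 (2022).

[5] M. Achasov et al., Front. Phys. 19, 14701 (2024), arXiv:2303.15790.

[6] D. d'Enterria and H.-S. Shao, Phys. Lett. B 842, 137960 (2023), arXiv:2302.07365.

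[7] J.-H. Fu, S. Jia, X.-Y. Zhou, Y.-J. Zhang, C.-P. Shen and C.-Z. Yuan, Sci. Bull. 69 (2024), arXiv:2305.00171.

[8] A. A. Malik and I. S. Satsunkevich, Int. J. Mod. Phys. A 24, 4039 (2009).

[9] A. Pich, arXiv:hep-ph/9312273.

[10] D. M. Asner et al., *Physics at BES-III*, arXiv:0809.1869, Sec. 28.2.

[11] H. Albrecht et al. (ARGUS), Phys. Lett. B 292, 221 (1992).

[12] Y. Sumino, K. Fujii, K. Hagiwara, H. Murayama and C.-K. Ng, Phys. Rev. D 47, 56 (1993); M. Jeżabek, J. H. Kühn and T. Teubner, Z. Phys. C 56, 653 (1992).

[13] M. Ablikim et al. (BESIII), Phys. Rev. D 90, 012001 (2014), arXiv:1405.1076.

[14] E. A. Kuraev and V. S. Fadin, Sov. J. Nucl. Phys. 41, 466 (1985).

[15] R. L. Workman et al. (Particle Data Group), Prog. Theor. Exp. Phys. 2022, 083C01 (2022).

[16] H. Sang, X. Shi, X. Zhou, X. Kang and J. Liu, arXiv:2012.06241.

[17] M. B. Voloshin, Phys. Lett. B 556, 153 (2003).

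[18] *Conceptual Design Report of Super Tau-Charm Facility: The Accelerator*, arXiv:2509.11522.
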